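\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, margin=3cm]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{cor*}{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Mb}{\overline{M}}
\newcommand{\Eb}{\overline{E}}
\newcommand{\gb}{\overline{g}}
\newcommand{\uE}{\mathfrak{u}(\overline{E})}

\title{Yang--Mills connections on conformally compact manifolds\\ via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Usula proved that, on a conformally compact manifold of dimension at least four, the Dirichlet problem for the Yang--Mills equation is uniquely solvable modulo gauge near any nondegenerate solution. We give a short proof which needs no $0$-calculus, no model Green kernel and no parametrix. The linearized equation is rewritten as a triangular system of three equations, and each of them is controlled by a power of the boundary defining function, used as a barrier.
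\end{abstract}

\section{Introduction}

Let $\Mb$ be a compact $(n+1)$-manifold with interior $M$ and boundary $X$, and let $\rho$ be a defining function for $X$. A metric $g$ on $M$ is \emph{conformally compact} if $g=\rho^{-2}\gb$ for a smooth metric $\gb$ on $\Mb$, as is the case for the Poincar\'e ball. Given a Hermitian bundle $\Eb\to\Mb$, one can ask which unitary connections on $\Eb_{|X}$ are boundary values of solutions of the \emph{Yang--Mills equation}
\[
d_A^*F_A=0 .
\]
This question appears in Witten's work on holography \cite{Witten}. Its counterpart for Einstein metrics was solved perturbatively by Graham and Lee \cite{GrahamLee}, Biquard \cite{Biquard} and Lee \cite{Lee}. For connections, Usula \cite{Usula} obtained the following answer. The space of connections $\mathcal{A}$ and the group $\mathcal{G}$ of gauge transformations equal to the identity on $X$ are defined in Subsection \ref{subsec:gauge}, and the full statement is Theorem \ref{thm:main}.

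\begin{thm*}[Usula]
Let $n+1\geq4$, and let $A$ be a smooth Yang--Mills connection on $\Eb$ for which the operator
\[
L_A=d_A^*d_A+d_Ad_A^*+(-1)^n\star[\,\cdot\wedge\star F_A]
\]
on $\uE$-valued $1$-forms has no $L^2$ kernel. Then every connection on $\Eb_{|X}$ close to $A_{|X}$ is the boundary value of a Yang--Mills connection in $\mathcal{A}$. Near $A$, this connection is unique up to the action of $\mathcal{G}$.
\end{thm*}

\begin{cor*}[Usula]
If $n+1\geq 4$ and $H^1(\Mb,X)=0$, the conclusion holds for the product connection on $\Mb\times\mathbb{C}^r$.
\end{cor*}

The difficulty lies in solving $L_Aa=f$ in weighted H\"older spaces. In \cite{Usula} this is done with the Fredholm theorem of the $0$-calculus \cite{MazzeoMelrose,MazzeoEdge}, the indicial roots computed in \cite{MazzeoHodge}, and an $L^2$ vanishing theorem on hyperbolic space \cite{DonnellyXavier}. De Lima \cite{deLima} treats the Einstein--Yang--Mills system in the same way. Another route is Lee's Fredholm theorem for tensor bundles \cite[Theorem C]{Lee}, of the kind used by Chru\'sciel, Delay and Klinger \cite{CDK} for small gauge fields coupled to gravity. It avoids pseudodifferential operators, but it requires $L^2$ estimates at infinity, sharp decay of the Green kernel on hyperbolic space, and the construction of a parametrix from that kernel.

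The purpose of this paper is to show that the older barrier method of \cite{GrahamLee} is enough. This method fails when applied directly to $L_A$ (see Remark \ref{rem:naive}). Two observations get around the failure.
\begin{enumerate}
\item The divergence of $a$, the form $a$ itself, and the normal component of $a$ can be estimated by barriers \emph{in this order}, provided that the first and the third are required to decay one power of $\rho$ faster than $a$. This gives a right inverse of $L_A$ which loses one power of $\rho$.
\item The loss is harmless, because both the nonlinear terms and the error of the obvious approximate solution gain one power of $\rho$.
\end{enumerate}
Beyond the maximum principle, we use only classical Schauder theory, the stability of the index, and the implicit function theorem. We neither prove nor need that $L_A$ is Fredholm between H\"older spaces of equal weight. The argument is the same in all dimensions $n+1\geq4$ and for all conformally compact metrics; in \cite{Usula} the details are given for asymptotically hyperbolic ones.

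The nonlinear framework is Usula's: we keep his spaces, his gauge condition, his gauge-fixed equation, and his way of recovering the Yang--Mills equation from it. Lemma \ref{lem:barrier} is a variant of the barrier argument in \cite[Section 3]{GrahamLee}. On the exact half-space, physicists have long known that the normal component of a divergence-free solution satisfies an equation of its own \cite{MuckViswanathan}; see \cite{Metsaev} for a related decoupling. What we add is the use of this structure, with unequal weights, to solve the linear equation on an arbitrary conformally compact manifold.

Section \ref{sec:background} collects the formulas we need and the barrier estimate. In Section \ref{sec:YM} we solve the linear equation, fix the gauge, and prove the theorem.

\section{Geometric and analytic background}\label{sec:background}

Throughout, $\Mb$ is connected and oriented, $X\neq\emptyset$, $n\geq3$, and $g=\rho^{-2}\gb$. Norms, traces and adjoints refer to $g$ unless they carry a bar, and $\Delta=d^*d$ on functions. We write $M_\tau=\{\rho\geq\tau\}$.

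\subsection{Conformally compact metrics}

We regard $1$-forms on $M$ as sections of the bundle ${}^0T^*\Mb$, whose smooth sections are the forms $\rho^{-1}\overline a$ with $\overline a$ smooth on $\Mb$. Other tensors are treated likewise. The symbol $O(\rho)$ stands for $\rho$ times a section which is smooth up to $X$ in this sense. A \emph{$0$-differential operator} is one that, in boundary coordinates and smooth frames, is a polynomial in $\rho\partial_\rho$ and $\rho\partial_{x^i}$ with coefficients smooth up to $X$. A \emph{$0$-connection} is a connection over $M$ whose covariant derivative is such an operator. Put
\[
\nu=\frac{d\rho}{\rho},\qquad \kappa=|\nu|^2=|d\rho|^2_{\gb}.
\]
The function $\kappa$ is smooth on $\Mb$ and positive on $X$.

We use two metric $0$-connections on $1$-forms: the Levi-Civita connection $\nabla$ of $g$, and $Da=\rho^{-1}\overline\nabla(\rho a)$, where $\overline\nabla$ is the Levi-Civita connection of $\gb$. The formulas for a conformal change of metric give
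\begin{equation}\label{eq:conformal}
\nabla_Za=D_Za+S_Za,\qquad S_Za=a(Z)\,\nu-\langle a,\nu\rangle Z^\flat,\qquad \Ric=-n\kappa g+O(\rho).
\end{equation}
From the definition of $D$, and by taking a trace in the first formula, we get
\begin{equation}\label{eq:div}
D\nu=\rho^{-1}\overline\nabla d\rho=O(\rho),\qquad d^*a=-\tr Da+n\langle a,\nu\rangle .
\end{equation}
In particular $d^*\nu=n\kappa+O(\rho)$, so that for every $\mu\in\mathbb{R}$
\begin{equation}\label{eq:power}
\Delta\rho^\mu=d^*(\mu\rho^\mu\nu)=\big(\kappa\mu(n-\mu)+O(\rho)\big)\rho^\mu .
\end{equation}

\subsection{Weighted H\"older spaces}

Fix $\alpha\in(0,1)$, and consider a bundle over $\Mb$ with a metric and a metric $0$-connection $\mathcal{D}$. We denote by $C^j_\mu$ the space of sections $u$ such that $\rho^{-\mu}u$ has finite $C^{j,\alpha}$ norm on $(M,g)$, and by $\|u\|_{j,\mu}$ that norm. This is the space $\rho^\mu C_0^{j,\alpha}$ of \cite{Usula}. An operator is of \emph{Laplace type} if it has the form
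\[
P=\mathcal{D}^*\mathcal{D}+K,
\]
with $K$ an endomorphism smooth up to $X$. The following standard facts reduce to their Euclidean versions by rescaling coordinate balls of radius comparable to $\rho$; see \cite[Section 3]{GrahamLee} or \cite[Chapters 3 and 4]{Lee}.
\begin{itemize}
\item[(H1)] Products $C^j_\mu\times C^j_{\mu'}\to C^j_{\mu+\mu'}$ are bounded. So are $0$-differential operators of order $m$, as maps $C^{j+m}_\mu\to C^j_\mu$.
\item[(H2)] The inclusion $C^j_\mu\subseteq C^{j'}_{\mu'}$ is bounded if $j\geq j'$ and $\mu\geq\mu'$, and compact if both inequalities are strict.
\item[(H3)] The ordinary $1$-forms of class $C^{j,\alpha}$ on $\Mb$ embed continuously in $C^j_1$.
\item[(H4)] (Interior Schauder estimate.) Let $P$ be of Laplace type and $j\geq2$. If $u$ is $C^2$ on $M$, $\rho^{-\mu}u$ is bounded and $Pu\in C^{j-2}_\mu$, then $u\in C^j_\mu$ and $\|u\|_{j,\mu}\leq C(\|Pu\|_{j-2,\mu}+\sup\rho^{-\mu}|u|)$.
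\end{itemize}

\subsection{Barriers}

Let $P=\mathcal{D}^*\mathcal{D}+K$ be of Laplace type, and let $\beta(p)$ be the minimum of $\langle Ku,u\rangle$ over the unit vectors $u$ at $p\in\Mb$.

\begin{defn}
A weight $\mu$ is \emph{admissible} for $P$ if $\kappa\mu(n-\mu)+\beta>0$ on $X$.
\end{defn}

This is an open condition on $\mu$. Any given weight is admissible for $P+\lambda$ when the constant $\lambda$ is large.

\begin{lem}\label{lem:barrier}
Let $j\geq2$.
\begin{enumerate}
\item Let $\mu'<\mu$ be admissible for $P$. If $u\in C^j_{\mu'}$ and $Pu\in C^{j-2}_\mu$, then $u\in C^j_\mu$ and
\[
\|u\|_{j,\mu}\leq C\big(\|Pu\|_{j-2,\mu}+\|u\|_{0,\mu'}\big).
\]
\item For any $\mu$, the map $P+\lambda:C^j_\mu\to C^{j-2}_\mu$ is bijective for all large $\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
Where $u\neq0$, Kato's inequality $|u|\Delta|u|\leq\langle\mathcal{D}^*\mathcal{D}u,u\rangle$ gives $(\Delta+\beta)|u|\leq|Pu|$. Suppose that $w>0$ is smooth and that $|u|/w$ has an interior maximum $m>0$ at $p$. Then $|u|-mw$ has the maximum value $0$ at $p$, and so
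\begin{equation}\label{eq:max}
m\,(\Delta+\beta)w\leq|Pu|\quad\text{at }p .
\end{equation}

(1) Pick an admissible $\mu''<\mu'$ and take $w=\rho^\mu+t\rho^{\mu''}$ with $t>0$. By \eqref{eq:power} there are $c,\tau>0$, independent of $t$, such that $(\Delta+\beta)w\geq c\rho^\mu$ outside $M_\tau$. The quotient $|u|/w$ tends to $0$ at $X$, so for $u\not\equiv0$ it attains a maximum $m>0$ at some $p\in M$. If $p\in M_\tau$, then $m\leq C\|u\|_{0,\mu'}$. Otherwise \eqref{eq:max} gives $m\leq c^{-1}\|Pu\|_{0,\mu}$. Both bounds are independent of $t$. Let $t\to0$ and apply (H4).

(2) For large $\lambda$ we have $(\Delta+\beta+\lambda)w\geq w$ on all of $M$, both for $w=\rho^{\mu-1}$ and for $w=\rho^\mu$. Apply \eqref{eq:max} to $P+\lambda$. The first choice of $w$ shows that $P+\lambda$ is injective on $C^j_\mu$. The second shows that
\[
\sup_{M_\tau}\rho^{-\mu}|u|\leq\sup_{M_\tau}\rho^{-\mu}|(P+\lambda)u|\qquad\text{whenever } u_{|\partial M_\tau}=0 .
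\]
Let $f\in C^{j-2}_\mu$. For small $\tau$, the domain $M_\tau$ is smooth and compact, so by the Fredholm alternative the Dirichlet problem $(P+\lambda)u_\tau=f$, $u_{\tau|\partial M_\tau}=0$ has a solution. It satisfies $|u_\tau|\leq\|f\|_{0,\mu}\rho^\mu$. By interior Schauder estimates, a sequence of the $u_\tau$ with $\tau\to0$ converges locally in $C^2$ to a solution on $M$ with the same bound. This solution is in $C^j_\mu$ by (H4).
\end{proof}

To pass from large $\lambda$ to $\lambda=0$, we use the following form of the continuity method.

\begin{lem}\label{lem:index}
Let $Y\subseteq Y'$ be a compact inclusion and $Y\subseteq W$ a bounded inclusion of Banach spaces, and let $P:Y\to W$ be bounded. Suppose that for each $\lambda\geq0$ there is an estimate
\[
\|u\|_Y\leq C_\lambda\big(\|(P+\lambda)u\|_W+\|u\|_{Y'}\big),
\]
and that $P+\lambda$ is bijective for some $\lambda\geq0$. If $P$ is injective, then it is an isomorphism.
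\end{lem}

\begin{proof}
The estimate implies that $P+\lambda$ has finite-dimensional kernel and closed range. Among such operators the index, valued in $\mathbb{Z}\cup\{-\infty\}$, is locally constant \cite[Proposition 19.1.3 and Theorem 19.1.5]{Hormander}. Hence it is zero for all $\lambda\geq0$.
\end{proof}

\section{Yang--Mills connections}\label{sec:YM}

From now on, $A$ is a smooth unitary Yang--Mills connection on $\Eb$, and $k\geq3$ is an integer. Forms take values in $\uE$, and $\nabla$ and $D$ are coupled to $A$. On sections of $\uE$, both of them mean $d_A$. We call $A$ \emph{nondegenerate} if $L_A$ has no $L^2$ kernel.

\subsection{Analytic preliminaries}\label{subsec:linear}

We begin with the operator $\Delta_B=d_B^*d_B$ on sections of $\uE$.

\begin{lem}\label{lem:scalar}
Let $B$ be a $C^1$ unitary connection over $M$. A $C^2$ solution of $\Delta_Bu=0$ which tends to $0$ at $X$ vanishes. Moreover, $\Delta_A:C^j_\mu\to C^{j-2}_\mu$ is an isomorphism for $j\geq2$ and $0<\mu<n$.
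\end{lem}

\begin{proof}
The first claim follows from $\Delta|u|^2=-2|d_Bu|^2\leq0$ and the maximum principle. All weights in $(0,n)$ are admissible for $\Delta_A+\lambda$ when $\lambda\geq0$. The second claim therefore follows from the first and from Lemmas \ref{lem:barrier} and \ref{lem:index}, with $Y'=C^0_{\mu/2}$.
\end{proof}

We turn to $L_A$. The curvature $F_A$ is an ordinary smooth $2$-form on $\Mb$, hence $O(\rho)$. The Weitzenb\"ock formula and \eqref{eq:conformal} then show that $L_A$ is of Laplace type:
\begin{equation}\label{eq:weitzenbock}
L_A=\nabla^*\nabla+K,\qquad K=K^*=-n\kappa+O(\rho).
\end{equation}

\begin{rem}\label{rem:naive}
A weight is admissible for $L_A$ only if $\mu(n-\mu)>n$. There are no such weights when $n=3$ or $4$, and in every dimension the weights close to $1$ are excluded.
\end{rem}

We will apply Lemma \ref{lem:barrier} instead to the operator
\[
T=D^*D-(n-1)\kappa ,
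\]
acting on $1$-forms or on sections of $\uE$. Since $\mu(n-\mu)-(n-1)=(\mu-1)(n-1-\mu)$, every $\mu\in(1,n-1)$ is admissible for $T$. Define the \emph{rescaled normal component} of a $1$-form by
\[
Ha=\rho^{-1}\langle a,\nu\rangle .
\]

\begin{lem}\label{lem:system}
There are first order $0$-differential operators $R_1,R_2$ such that every $1$-form $a$ of class $C^3$, with $\phi=d_A^*a$ and $h=Ha$, satisfies
\begin{align}
d_A^*L_Aa&=\Delta_A\phi,\label{eq:first}\\
L_Aa&=Ta+2\phi\nu+\rho R_1(a,h),\label{eq:second}\\
HL_Aa&=Th+2\kappa\rho^{-1}\phi+R_2a.\label{eq:third}
\end{align}
\end{lem}

\begin{proof}
Every connection $B$ of class $C^3$ satisfies
\begin{equation}\label{eq:bianchi}
d_B^*d_B^*F_B=\pm\star[F_B\wedge\star F_B]=0 .
\end{equation}
The map $B\mapsto d_B^*F_B$ vanishes at $A$, and its derivative there is $L_A-d_Ad_A^*$. Differentiating \eqref{eq:bianchi} at $A$ thus gives \eqref{eq:first}.

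Put $v=\langle a,\nu\rangle=\rho h$. We write $\equiv$ for equality up to terms $\rho Ra$, with $R$ a $0$-differential operator of order at most one. Summing over an orthonormal frame, the relation $\nabla=D+S$ gives
\[
\nabla^*\nabla a=D^*Da-2\sum_iS_iD_ia-\sum_iS_iS_ia-\sum_i(\nabla_iS)_ia .
\]
The last sum vanishes, because $\nabla\nu$ is symmetric. By the formula for $S$ and \eqref{eq:div}, the other two are
\[
\sum_iS_iD_ia\equiv(\tr Da)\nu-d_Av=(nv-\phi)\nu-d_Av,\qquad \sum_iS_iS_ia=-\kappa a-(n-1)v\nu .
\]
Together with \eqref{eq:weitzenbock}, this yields
\begin{equation}\label{eq:key}
L_Aa\equiv Ta+2\phi\nu+2d_Av-(n+1)v\nu .
\end{equation}
Substituting $v=\rho h$ gives \eqref{eq:second}.

Now pair \eqref{eq:key} with $\nu$. Since $D\nu=O(\rho)$, we have $\langle D^*Da,\nu\rangle\equiv\Delta_Av$, and so
\[
\langle L_Aa,\nu\rangle\equiv\Delta_Av+2\langle d_Av,\nu\rangle-2n\kappa v+2\kappa\phi .
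\]
On the other hand, the product rule and \eqref{eq:power} with $\mu=-1$ give
\[
\rho\,T(\rho^{-1}v)\equiv\Delta_Av+2\langle d_Av,\nu\rangle-(n+1)\kappa v-(n-1)\kappa v .
\]
Subtracting and dividing by $\rho$ gives \eqref{eq:third}.
\end{proof}

The weights in the next definition are the ones that make this system triangular.

\begin{defn}
For $j\geq1$, let $Y^j_\mu$ be the space of $1$-forms $a\in C^j_\mu$ such that $Ha\in C^j_\mu$ and $d_A^*a\in C^{j-1}_{\mu+1}$, with the sum of these three norms.
\end{defn}

The map $a\mapsto(a,Ha,d_A^*a)$ identifies $Y^j_\mu$ with a closed subspace of $C^j_\mu\times C^j_\mu\times C^{j-1}_{\mu+1}$. Hence $Y^j_\mu$ is a Banach space, and by (H2) the inclusion $Y^k_\mu\subseteq Y^{k-1}_{\mu'}$ is compact for $\mu'<\mu$. By (H1) there are bounded inclusions
\begin{equation}\label{eq:sandwich}
C^j_{\mu+1}\subseteq Y^j_\mu\subseteq C^j_\mu ,
\end{equation}
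and by \eqref{eq:first} and \eqref{eq:third} the map $L_A:Y^k_\mu\to Y^{k-2}_\mu$ is bounded.

\begin{lem}\label{lem:estimate}
Let $\mu-1\leq\mu'<\mu$ and $\lambda\geq0$. Assume either that $\mu',\mu\in(1,n-1)$, or that $\lambda$ is sufficiently large. If $a\in Y^k_{\mu'}$ and $f=(L_A+\lambda)a\in Y^{k-2}_\mu$, then $a\in Y^k_\mu$ and
\begin{equation}\label{eq:estimate}
\|a\|_{Y^k_\mu}\leq C\big(\|f\|_{Y^{k-2}_\mu}+\|a\|_{Y^{k-1}_{\mu'}}\big).
\end{equation}
\end{lem}

\begin{proof}
In both cases $\mu'$ and $\mu$ are admissible for $T+\lambda$, while $\mu'+1$ and $\mu+1$ are admissible for $\Delta_A+\lambda$. Lemma \ref{lem:system} gives
\begin{align*}
(\Delta_A+\lambda)\phi&=d_A^*f,\\
(T+\lambda)a&=f-2\phi\nu-\rho R_1(a,h),\\
(T+\lambda)h&=Hf-2\kappa\rho^{-1}\phi-R_2a .
\end{align*}
Say that a section is \emph{controlled} in a space if it belongs to that space, with norm bounded by the right side of \eqref{eq:estimate}. We apply Lemma \ref{lem:barrier}(1) to each line in turn.

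In the first line, $d_A^*f$ is controlled in $C^{k-3}_{\mu+1}$, so $\phi$ is controlled in $C^{k-1}_{\mu+1}$. In the second, $\rho R_1(a,h)$ is controlled in $C^{k-2}_{\mu'+1}\subseteq C^{k-2}_\mu$. The whole right side is thus controlled in $C^{k-2}_\mu$, and $a$ is controlled in $C^k_\mu$. By these two conclusions, the right side of the third line is controlled in $C^{k-2}_\mu$, so $h$ is controlled in $C^k_\mu$.
\end{proof}

We can now solve the linear problem.

\begin{prop}\label{prop:linear}
Let $A$ be nondegenerate and $1<\mu<n-1$. Then:
\begin{enumerate}
\item there is a bounded linear map $G:C^{k-2}_{\mu+1}\to C^k_\mu$ such that $L_AGf=f$ for all $f$;
\item $L_A$ is injective on $C^k_\mu$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By \eqref{eq:sandwich}, it suffices to show that $L_A:Y^k_\mu\to Y^{k-2}_\mu$ is an isomorphism. We check the hypotheses of Lemma \ref{lem:index}. The required estimate is \eqref{eq:estimate}, with $\mu'$ slightly smaller than $\mu$.

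Let $\lambda$ be large and $f\in Y^{k-2}_\mu$. By \eqref{eq:weitzenbock} and Lemma \ref{lem:barrier}(2), the equation $(L_A+\lambda)a=f$ has a unique solution $a\in C^k_\mu$. This solution is in $Y^k_{\mu-1}$ by \eqref{eq:sandwich}, hence in $Y^k_\mu$ by Lemma \ref{lem:estimate}. So $L_A+\lambda:Y^k_\mu\to Y^{k-2}_\mu$ is bijective.

Finally, suppose that $a\in Y^k_\mu$ and $L_Aa=0$. Repeated use of Lemma \ref{lem:estimate} gives $|a|\leq C_\sigma\rho^\sigma$ for every $\sigma<n-1$. As $n\geq3$, we may take $\sigma>n/2$. Then $a\in L^2$, and $a=0$ by nondegeneracy.

(2) Suppose that $a\in C^k_\mu$ and $L_Aa=0$. Since $\mu>1$, there is a $\sigma\in(1,n-1)$ with $\mu+\sigma>n$. Let $f$ be a smooth $1$-form with compact support in $M$. By part (1) for the weight $\sigma$, we have $f=L_Ab$ with $b\in C^k_\sigma$. The area of $\partial M_\tau$ is at most $C\tau^{-n}$, so Green's formula for \eqref{eq:weitzenbock} gives
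\[
\Big|\int_{M_\tau}\langle a,f\rangle\Big|\leq\int_{\partial M_\tau}\big(|a||\nabla b|+|\nabla a||b|\big)\leq C\tau^{\mu+\sigma-n}.
\]
Letting $\tau\to0$, we find that $a$ is orthogonal to every such $f$. Hence $a=0$.
\end{proof}

\subsection{Gauge fixing}\label{subsec:gauge}

Fix $\delta\in(1,2)$, and let $\Gamma=C^{k,\alpha}(T^*X\otimes\mathfrak{u}(\Eb_{|X}))$ be the space of deformations of $A_{|X}$. Let $N$ be the $\gb$-gradient of $\rho$. Choose a collar $X\times[0,\varepsilon)$ whose second coordinate is $\rho$ and whose lines $\{x\}\times[0,\varepsilon)$ are tangent to $N$. Identify the fibres of $\Eb$ along each line by parallel transport for $A$. Let $\chi$ be a smooth cutoff function with compact support in $[0,\varepsilon)$, equal to $1$ near $0$. For $\gamma\in\Gamma$, put
\[
e(\gamma)=\chi(\rho)\gamma,\qquad A_\gamma=A+e(\gamma).
\]
By (H3), the linear map $e:\Gamma\to C^k_1$ is bounded.

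\begin{defn}
Let $\mathcal{A}$ be the space of connections $A_\gamma+a$ with $\gamma\in\Gamma$ and $a\in C^k_\delta$. Let $\mathcal{G}$ be the group of unitary sections $\Phi$ of $\mathrm{End}(\Eb)$ with $\Phi-1\in C^{k+1}_\delta$.
\end{defn}

These are the spaces $\mathcal{A}^{k,\alpha}_\delta$ and $\mathcal{G}^{k+1,\alpha}_\delta$ of \cite{Usula}. Since $|a|_{\gb}\leq C\rho^{\delta-1}$, the connection $B=A_\gamma+a$ is continuous on $\Mb$, and $B_{|X}=A_{|X}+\gamma$. Thus $B$ determines $\gamma$ and $a$, and we identify $\mathcal{A}$ with $\Gamma\times C^k_\delta$. A gauge transformation acts by
\begin{equation}\label{eq:action}
B\cdot\Phi=A_\gamma+a+\Phi^{-1}\big(d_A(\Phi-1)+[e(\gamma)+a,\Phi-1]\big).
\end{equation}
By (H1), this action preserves $\mathcal{A}$ and leaves $\gamma$ unchanged.

\begin{prop}\label{prop:gauge}
For each $B=A_\gamma+a$ in a neighborhood of $A$ in $\mathcal{A}$, there is a $\Phi\in\mathcal{G}$ such that $B\cdot\Phi=A_\gamma+a'$ with $d_{A_\gamma}^*a'=0$. It can be chosen so that $a'\to0$ in $C^k_\delta$ as $B\to A$.
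\end{prop}

\begin{proof}
Take $\Phi=\exp u$, with $u\in C^{k+1}_\delta$ a section of $\uE$. By (H1), the power series for $\exp u-1$ converges in $C^{k+1}_\delta$. So $\Phi\in\mathcal{G}$, and by \eqref{eq:action} the form $a'\in C^k_\delta$ is a smooth function of $(\gamma,a,u)$ vanishing at the origin. The same is then true of $d^*_{A_\gamma}a'\in C^{k-1}_\delta$. The derivative of the latter with respect to $u$ at the origin is $\Delta_A:C^{k+1}_\delta\to C^{k-1}_\delta$, which is an isomorphism by Lemma \ref{lem:scalar}. The implicit function theorem now provides $u$ as a smooth function of $(\gamma,a)$ with $u(0,0)=0$.
\end{proof}

\subsection{The boundary value problem}

Following \cite{Usula}, for $B=A_\gamma+a\in\mathcal{A}$ we set
\[
\mathcal{Y}(\gamma,a)=d_B^*F_B+d_Bd_{A_\gamma}^*a .
\]

\begin{lem}\label{lem:equivalence}
We have $\mathcal{Y}(\gamma,a)=0$ if and only if $d_B^*F_B=0$ and $d_{A_\gamma}^*a=0$.
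\end{lem}

\begin{proof}
Suppose that $\mathcal{Y}(\gamma,a)=0$, and put $\psi=d^*_{A_\gamma}a\in C^{k-1}_\delta$. Applying $d_B^*$ and using \eqref{eq:bianchi}, we get $\Delta_B\psi=0$. Lemma \ref{lem:scalar} gives $\psi=0$, and then $d_B^*F_B=0$. The converse is clear.
\end{proof}

The next lemma supplies the power of $\rho$ that is lost in Proposition \ref{prop:linear}.

\begin{lem}\label{lem:gain}
The remainder $\mathcal{R}(\gamma,a)=\mathcal{Y}(\gamma,a)-L_Aa$ is a smooth map $\Gamma\times C^k_\delta\to C^{k-2}_{\delta+1}$. Both $\mathcal{R}$ and its derivative with respect to $a$ vanish at $(0,0)$.
\end{lem}

\begin{proof}
Write $e=e(\gamma)$ and $\mathcal{R}(\gamma,a)=J(\gamma)+Q(\gamma,a)$, where $J(\gamma)=d^*_{A_\gamma}F_{A_\gamma}$. Note that $J(0)=0$.

Expand $\mathcal{Y}$ in powers of $e$ and $a$. The terms without $a$ add up to $J(\gamma)$, and the terms linear in $a$ without $e$ add up to $L_Aa$. Each term of $Q$ is therefore a contraction of two or three factors taken from $e,\nabla e,a,\nabla a$, at least one of which is $a$ or $\nabla a$. All four lie in $C^{k-1}_1$, and the last two lie in $C^{k-1}_\delta$. By (H1), $Q$ is a continuous polynomial map into $C^{k-1}_{\delta+1}$, with no constant or linear part.

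It remains to treat $J$. On $p$-forms we have $\star=\rho^{2p-n-1}\,\overline\star$. On a $2$-form $\omega$, for any connection, this gives
\[
d^*\omega=\rho^{n-1}\,\overline d{}^{\,*}(\rho^{3-n}\omega)=\rho^2\,\overline d{}^{\,*}\omega+(n-3)\rho\,\iota_N\omega .
\]
Subtracting $J(0)=0$, we obtain
\[
J(\gamma)=\rho^2\big(\overline d{}^{\,*}_{A_\gamma}F_{A_\gamma}-\overline d{}^{\,*}_AF_A\big)+(n-3)\rho\,\iota_N(F_{A_\gamma}-F_A).
\]
The first bracket is an ordinary $1$-form of class $C^{k-2,\alpha}$ on $\Mb$, so by (H3) the first term lies in $C^{k-2}_3$. With our identification of the fibres over the collar, neither $A$ nor $e$ has a $d\rho$ component. Hence $\iota_{\partial_\rho}(F_{A_\gamma}-F_A)=\chi'(\rho)\gamma$, and the second term is supported in a fixed compact subset of $M$. So $J$ is a continuous polynomial map into $C^{k-2}_3$, which is contained in $C^{k-2}_{\delta+1}$ because $\delta<2$.
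\end{proof}

We come to the main theorem. Part (1) is \cite[Theorem 38]{Usula}, and part (2) is the uniqueness modulo gauge stated in the introduction of \cite{Usula}.

\begin{thm}\label{thm:main}
Let $n\geq3$, $k\geq3$, $\alpha\in(0,1)$ and $\delta\in(1,2)$. Let $A$ be a smooth nondegenerate Yang--Mills connection on $\Eb$. There are neighborhoods $\mathcal{U}\subseteq\Gamma$ and $\mathcal{V}\subseteq C^k_\delta$ of $0$, and a neighborhood $\mathcal{W}\subseteq\mathcal{A}$ of $A$, with the following properties.
\begin{enumerate}
\item For each $\gamma\in\mathcal{U}$ there is exactly one $a(\gamma)\in\mathcal{V}$ such that $B_\gamma=A+e(\gamma)+a(\gamma)$ satisfies
\[
d^*_{B_\gamma}F_{B_\gamma}=0,\qquad d^*_{A_\gamma}a(\gamma)=0,\qquad B_{\gamma|X}=A_{|X}+\gamma .
\]
The map $\gamma\mapsto a(\gamma)$ is smooth, and $a(0)=0$.
\item Every Yang--Mills connection in $\mathcal{W}$ has boundary value $A_{|X}+\gamma$ for some $\gamma\in\mathcal{U}$, and is $\mathcal{G}$-equivalent to $B_\gamma$.
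\end{enumerate}
\end{thm}

\begin{proof}
The boundary condition holds automatically. By Lemma \ref{lem:equivalence}, the other two conditions amount to $\mathcal{Y}(\gamma,a)=0$. Since $1<\delta<2\leq n-1$, Proposition \ref{prop:linear} applies with $\mu=\delta$. By Lemma \ref{lem:gain}, the map
\[
\Psi:\Gamma\times C^k_\delta\to C^k_\delta,\qquad\Psi(\gamma,a)=a+G\,\mathcal{R}(\gamma,a)
\]
is smooth and vanishes at the origin, where its derivative with respect to $a$ is the identity. Moreover $L_A\Psi=\mathcal{Y}$, and $L_A$ is injective on $C^k_\delta$, so $\Psi$ and $\mathcal{Y}$ have the same zeros. Part (1) is the implicit function theorem for $\Psi$.

For part (2), use Proposition \ref{prop:gauge} to choose $\mathcal{W}$ so small that each $B=A_\gamma+a\in\mathcal{W}$ has $\gamma\in\mathcal{U}$ and is $\mathcal{G}$-equivalent to some $A_\gamma+a'$ with $a'\in\mathcal{V}$ and $d^*_{A_\gamma}a'=0$. If $B$ is Yang--Mills, then so is $A_\gamma+a'$, and part (1) gives $a'=a(\gamma)$.
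\end{proof}

The case expected by Witten follows as in \cite{Usula}. For this consequence only, we quote Mazzeo's Hodge theorem \cite{MazzeoHodge}: if $p<n/2$, the space of $L^2$ harmonic $p$-forms on $(M,g)$ is isomorphic to $H^p(\Mb,X)$.

\begin{cor}
If $H^1(\Mb,X)=0$, then Theorem \ref{thm:main} applies to the product connection $A$ on $\Mb\times\mathbb{C}^r$.
\end{cor}

\begin{proof}
In a constant basis of $\mathfrak{u}(r)$, the operator $L_A$ acts on each component as the Hodge Laplacian on $1$-forms. Since $1<n/2$, its $L^2$ kernel vanishes.
\end{proof}

\end{document}
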